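\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\D{\mathrm{Diff}_{\partial}}
\def\cD{\mathcal{D}}
\def\coker{\mathrm{Coker}\,}

\title{Some Gromoll filtration groups by a single framed surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's computation of Gromoll filtration groups and of his splitting theorem for $\pi_1\D(D^d)$. The proof does not use Frank's theorem on boundaries of plumbings. We obtain the required homotopy spheres by framed surgery on one fibre of a sphere bundle, and the Toda bracket that detects them is the difference between two framings of that bundle.
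\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Gromoll filtration}
Write $\D(D^d)$ for the group of diffeomorphisms of $D^d$ supported in the interior. We regard its elements as compactly supported diffeomorphisms of $\R^d$. Such a diffeomorphism $f$ of $\R^{n-1}$ defines a twisted sphere $\Sigma_f=D^n\cup_fD^n$ in the group $\Theta_n$ of homotopy spheres. A compactly supported family of diffeomorphisms of $\R^d$, parametrised by $\R^{n-d-1}$, is in particular a diffeomorphism of $\R^{n-1}$. This gives the Gromoll homomorphism and the Gromoll filtration groups \cite{Gromoll}:
\[
\lambda\colon \cD^d_n:=\pi_{n-d-1}\D(D^d)\longrightarrow\Theta_n,
\qquad \Gamma^n_{n-d}:=\lambda(\cD_n^d).
\]
The map $\lambda$ factors through $\cD_n^d\to\cD_n^{d+1}$, so $\Gamma^n_{j+1}\subset\Gamma^n_j$. For $n\geq7$, the theorems of Smale and Cerf \cite{Cerf} give $\cD_n^{n-1}\cong\Theta_n=\Gamma^n_2$. We detect homotopy spheres by the Kervaire--Milnor homomorphism $P\colon\Theta_n\to\coker J_n$, whose kernel is $bP_{n+1}$ \cite{KM}.

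\subsection{The relationship to concordances}
Let $C(D^d)$ be the concordance group of the disc. The fibre sequence $\D(D^{d+1})\to C(D^d)\to\D(D^d)$ has the Gromoll maps as its connecting homomorphisms. Hence there is an exact sequence
\begin{equation}\label{eq:exact}
\cD_n^d\longrightarrow\cD_n^{d+1}\longrightarrow\pi_{n-d-2}C(D^d)\longrightarrow\cD_{n-1}^d\longrightarrow\cD_{n-1}^{d+1}.
\end{equation}

\subsection{Main results}
We reprove the two main theorems of Wang \cite{Wang}.

\begin{bigthm}[Wang]\label{thmA}\
\begin{itemize}
\item[(a)] $\Gamma_4^{10}=\Theta_{10}$, $\Gamma_7^{13}=\Theta_{13}$ and $\Gamma_5^{18}=\Theta_{18}$.
\item[(b)] The group $\Gamma_3^9$ contains $(\Z_2)^2$, the group $\Gamma_9^{15}$ contains a complement $\Z_2$ of $bP_{16}$ in $\Theta_{15}$, and the group $\Gamma_5^{17}$ contains $(\Z_2)^3$.
\item[(c)] For $k\geq3$, the groups $\Gamma_4^{4k+3}$ and $\Gamma_3^{4k+3}$ coincide and have index $2$ in $\Theta_{4k+3}$.
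\end{itemize}
\end{bigthm}

\begin{bigthm}[Wang]\label{thmB}
For $6\leq d\leq15$ and $d\neq9,13$, the map $\lambda\colon\pi_1\D(D^d)\to\Theta_{d+2}$ has a homomorphic section. So does $\pi_1\D(D^{13})\to\Theta_{15}/bP_{16}$.
\end{bigthm}

Our tool is the following existence theorem. Let $q\in\{3,7\}$, let $\gamma$ generate $\pi_qSO\cong\Z$, and let $t\in\pi_qSO(q)$ stabilise to $2\gamma$. To find $t$, lift $\gamma$ to $\pi_qSO(q+1)$, double it, and cancel the Euler number with a multiple of $TS^{q+1}$.

\begin{bigthm}\label{thmC}
Let $w\in\pi_pS^q$ with $p>q$, and put $n=p+q+1$. Let $a\in\pi_pSO(r)$, $1\leq r\leq q$, be a lift of $t\circ w$; for example, $r=q$ and $a=t\circ w$. Then there is $\theta\in\cD_n^{q+r}$ such that $P\lambda(\theta)$ is represented by an element of the stable Toda bracket
\[
\langle J\gamma,\,2J\gamma,\,\Sigma^\infty w\rangle,
\]
and every integer that annihilates $a$ annihilates $\theta$.
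\end{bigthm}

\subsection{Strategy and organization}
Antonelli, Burghelea and Kahn \cite{ABK} showed that boundaries of certain plumbings lie deep in the Gromoll filtration. The difficulty is to identify these boundaries in $\Theta_n$. Wang does so with a theorem of Frank \cite{Frank}, which he proves in \cite[\S5]{Wang} using topological disc bundles, PL normal bundles and a method of Brumfiel. Senger and Zhang \cite[Theorem 9.17]{SZ} have another proof of Frank's theorem, by Thom spectra and twisted suspensions. Both proofs analyse the non-trivial normal bundle of a given plumbing.

We observe that no particular plumbing has to be identified. We start from a closed framed sphere bundle and let framed surgery choose the plumbing. Every choice it can make lies deep enough in the filtration. We do this for two framings and subtract. The unknown class of the first framing cancels, and what remains is a Toda bracket by definition. Only trivial normal bundles occur in this argument.

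The link between framings of sphere bundles, plumbings and Toda brackets is due to Kosinski \cite{Kosinski} and Smith \cite{Smith}. Wang \cite[\S5.6]{Wang} suggests that a geometric argument along their lines should exist without Kosinski's dimension restrictions. Lemma \ref{lem:ABK} is the theorem of Antonelli, Burghelea and Kahn, for which we include a short proof.

Section \ref{sec:C} proves Theorem \ref{thmC}. Section \ref{sec:elements} applies it and states the earlier theorems on diffeomorphisms that we quote, all of which are also inputs to \cite{Wang}. Section \ref{sec:AB} deduces Theorems \ref{thmA} and \ref{thmB}. This deduction follows \cite{Wang,WangNote}, with \eqref{eq:exact} in place of block diffeomorphisms and the Hatcher spectral sequence. Section \ref{sec:15} treats the case $k=3$ of Theorem \ref{thmA}(c) by a direct construction. It can be skipped by a reader who takes $\pi_2C(D^{11})=0$ as known, as is done in \cite{Wang}. The standard data on $\Theta_n$ are in Appendix \ref{app}.

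\section{Commutators, framed surgery and Toda brackets}\label{sec:C}

\subsection{Commutators and the Gromoll filtration}
First we note that preserving a radius is as good as preserving a coordinate.

\begin{lem}\label{lem:radius}
Write points of $\R^m=\R^s\times\R^{m-s}$ as $(x,u)$, and let $1\leq i\leq m-s$. Let $H$ be the group of diffeomorphisms that have compact support in $\{x\neq0\}$ and preserve $|x|,u_1,\dots,u_{i-1}$. Then $f\mapsto\Sigma_f$ lifts through $\lambda$ to a homomorphism $\pi_0H\to\cD_{m+1}^{m-i}$.
\end{lem}

\begin{proof}
Use the coordinates $(x/|x|,\log|x|,u)$ on $\{x\neq0\}$, and let $R_\vartheta$ rotate the $(\log|x|,u_i)$-plane through the angle $\vartheta$. For $0\leq\vartheta\leq\pi/2$, the maps $R_\vartheta fR_\vartheta^{-1}$, extended by the identity, form a compactly supported isotopy of $\R^m$ starting at $f$. The final map preserves $u_1,\dots,u_i$, so it is an $i$-parameter family of diffeomorphisms of $\R^{m-i}$. This construction respects products and paths in $H$.
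\end{proof}

Put $n=p+q+1$, and identify $S^p=\R^p\cup\infty$ and $S^q=\R^q\cup\infty$ by stereographic projection. For an orientation-preserving diffeomorphism $\varphi$ of $S^p\times S^q$ let
\[
M(\varphi)=(D^{p+1}\times S^q)\cup_\varphi(S^p\times D^{q+1}),
\]
where $\varphi$ maps the boundary of the second piece to that of the first. We use two elementary properties.
\begin{itemize}
\item[(M1)] $M(\varphi)$ depends only on the isotopy class of $\varphi$. If $\varphi'$ extends to a diffeomorphism of the first piece and $\varphi''$ to one of the second, then $M(\varphi'\varphi\varphi'')\cong M(\varphi)$.
\item[(M2)] If $\varphi$ has compact support in $\R^p\times\R^q$, then $M(\varphi)\cong\Sigma_\varphi$. Indeed, both arise from $M(\mathrm{id})=S^n$ by cutting along an $(n-1)$-disc and regluing by $\varphi$.
\end{itemize}
Smooth maps $a\colon S^p\to SO(q+1)$ and $b\colon S^q\to SO(p+1)$ define
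\[
A(x,y)=(x,a(x)y),\qquad B(x,y)=(b(y)x,y).
\]
The same formulas extend $A$ over the second piece and $B$ over the first. Let
\[
E_a=(D^{p+1}\times S^q)\cup_A(D^{p+1}\times S^q)
\]
be the $S^q$-bundle over $S^{p+1}$ with clutching map $a$. Reparametrising its second half by $B$ shows that $M(AB)$ is the result of surgery on a fibre of $E_a$, with normal framing twisted by $b$. Equivalently, $M(AB)$ bounds the plumbing of the two disc bundles with clutching classes $\pm a$ and $\pm b$ \cite{Milnor}. These signs depend on conventions and will not matter.

\begin{lem}[Antonelli--Burghelea--Kahn]\label{lem:ABK}
Let $1\leq r\leq q$, $1\leq s\leq p$ and $b\in\pi_qSO(s)$. There is a homomorphism $c_b\colon\pi_pSO(r)\to\cD_n^{r+s-1}$ with $\lambda c_b(a)=M(AB)$.
\end{lem}

\begin{proof}
Write points of $\R^p\times\R^q$ as $(x,x',y,y')\in\R^s\times\R^{p-s}\times\R^r\times\R^{q-r}$. Represent $b$ by a map with compact support in $\R^q$, and $a$ by a map with compact support in the half-space $x_1>0$. Both $A$ and $B$ preserve $|x|,x',|y|,y'$. On a common level set of these functions, the commutator $B^{-1}ABA^{-1}$ is the identity as soon as $A$ or $B$ is. So the commutator has compact support in $\{x\neq0\}\subset\R^{p+q}$.

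Lemma \ref{lem:radius}, with $i=1+(p-s)+(q-r)$, turns it into a class $c_b(a)\in\cD_n^{r+s-1}$ that depends only on the homotopy class of $a$. By (M2) and (M1),
\[
\lambda c_b(a)=M(B^{-1}ABA^{-1})=M(AB).
\]
Two classes $a_1,a_2$ have representatives supported in disjoint ranges of $|x|$. The commutator for $a_1a_2$ is then the product of the two commutators, so $c_b$ is additive.
\end{proof}

\subsection{Framed surgery on a fibre}
A framing will mean a framing of the stable normal bundle. We write $[E,F]\in\pi_n^s$ for the class of a closed $n$-manifold $E$ with framing $F$.

\begin{prop}\label{prop:surgery}
Let $1\leq r\leq q<p$ and $a\in\pi_pSO(r)$. For every framing $F$ of the $S^q$-bundle $E_a$ there is $\theta_F\in\cD_n^{q+r}$ such that $[E_a,F]$ represents $P\lambda(\theta_F)$, and every integer that annihilates $a$ annihilates $\theta_F$.
\end{prop}

\begin{proof}
By \cite[Lemma 6.2]{KM}, when $q\leq p$ an embedding of $D^{p+1}\times S^q$ in a framed $n$-manifold can be twisted by some $b\in\pi_qSO(p+1)$ so that the framing extends over the trace of the surgery. Apply this to a fibre of $E_a$. Then $(E_a,F)$ is framed bordant to $M(AB)$ with some framing. The map $\pi_qSO(q+1)\to\pi_qSO(p+1)$ is onto, so we may take $b\in\pi_qSO(q+1)$. Use Lemma \ref{lem:ABK} with $s=q+1\leq p$, and put $\theta_F=\pm c_b(a)$, with the sign given by the orientation of $F$.
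\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
We recall the standard formula for a change of framing. Let $E\subset S^{n+N}$ be a closed connected based $n$-manifold with framing $F$, where $N$ is large. The class $[E,F]$ is the collapse $S^{n+N}\to E_+\wedge S^N$ followed by the projection to $S^N$. A based map $h\colon E\to SO(N)$ gives a new framing $F_h$, for which the projection is replaced by $(e,u)\mapsto h(e)u$. The action and the projection $SO(N)_+\wedge S^N\to S^N$ agree over the identity matrix, so their difference defines a stable map $j\colon SO(N)\to S^0$. Thus
\begin{equation}\label{eq:reframe}
[E,F_h]-[E,F]=j\circ h\circ c,
\end{equation}
where the stable map $c\colon S^n\to E_+\to E$ comes from the collapse and carries the fundamental class. For a standard sphere $E$, this formula says that $j\circ h=\pm Jh$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Since $q$ is odd, $w$ has finite order. The torsion of $\pi_pSO$ is annihilated by $2$, so the stable class $2(\gamma\circ w)$ of $a$ vanishes. Hence $E_a$ has a framing $F$.

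Let $K$ be the Thom space of the rank $q$ bundle over $S^{q+1}$ with clutching map $t$. Then $K=S^q\cup e^{2q+1}$, and the attaching map is stably $\pm J(2\gamma)$ \cite[Lemma 10.1]{Adams}. As $\pi_6SO=\pi_{14}SO=0$, the map $\gamma$ extends to $\bar\gamma\colon K\to SO(N)$.

The manifold $E_a$ is the fibrewise one-point compactification of the pullback of this bundle along $\Sigma w$. The bundle map therefore induces $f\colon E_a\to K$. On the top cells it is $\mathrm{cone}(w)\times\mathrm{id}\colon D^{p+1}\times\R^q\to D^{q+1}\times\R^q$. Now consider the stable maps
\[
S^n\xrightarrow{\ f\circ c\ }K\xrightarrow{\ j\circ\bar\gamma\ }S^0.
\]
The first projects to $\pm\Sigma^\infty w$ on the top cell of $K$. The second restricts to $\pm J\gamma$ on the bottom cell. By the definition of the Toda bracket, their composite lies in $\pm\langle J\gamma,2J\gamma,\Sigma^\infty w\rangle$. By \eqref{eq:reframe}, this composite is $[E_a,F_h]-[E_a,F]$ for $h=\bar\gamma\circ f$. Take $\theta=\pm(\theta_{F_h}-\theta_F)$, with the classes given by Proposition \ref{prop:surgery}.
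\end{proof}

\section{Some elements of $\pi_i\D(D^d)$}\label{sec:elements}

\subsection{Dimensions 8, 10, 15, 16 and 18}
We use Toda's notation and the following brackets from \cite[Chapters X--XIV]{Toda}. The second row is localised at $3$ and the others at $2$. In every row the indeterminacy lies in the image of $J$.
\[
\begin{array}{ccccll}
\toprule
n&q&w&\text{order of }w&\text{bracket}&\text{indeterminacy}\\
\midrule
8&3&\eta_3&2&\epsilon\in\langle\nu,2\nu,\eta\rangle&\{0,\eta\sigma\}\\
10&3&\alpha_1(3)&3&\beta_1\in\langle\alpha_1,\alpha_1,\alpha_1\rangle&0\\
15&3&\epsilon_3&2&\eta\kappa\in\langle\nu,2\nu,\epsilon\rangle&0\\
16&7&\eta_7&2&\eta^*\in\langle\sigma,2\sigma,\eta\rangle&\{0,\eta\rho\}\\
18&7&\nu_7&8&\nu^*\in\langle\sigma,2\sigma,\nu\rangle&0\\
\bottomrule
\end{array}
\]

\begin{prop}\label{prop:elements}
There are elements
\[
\theta_8\in\cD_8^6,\qquad\theta_{10}\in\cD_{10}^6,\qquad\theta_{15}\in\cD_{15}^6,\qquad\theta_{16}\in\cD_{16}^{14},\qquad\theta_{18}\in\cD_{18}^{13}
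\]
which $P\lambda$ sends to $[\epsilon]$, $[\beta_1]$, $[\eta\kappa]$, $[\eta^*]$ and $[\nu^*]$. The first four have orders $2,3,2,2$.
\end{prop}

\begin{proof}
Apply Theorem \ref{thmC} to each row. In the first four take $r=q$, so that the order of $w$ annihilates $\theta$. In the last take $r=6$, which is possible because $\pi_{10}S^6=0$; here $\coker J_{18}$ is a $2$-group. In each case $P\lambda(\theta)$ can thus be computed at the prime of its row. At that prime $J\gamma$ is a unit multiple of $\nu$, $\alpha_1$ or $\sigma$, since it generates $\pi_q^s$. So $P\lambda(\theta)$ is a unit multiple of the stated class, and we replace $\theta$ by a suitable multiple.
\end{proof}

\subsection{Results quoted from earlier work}\

\begin{itemize}
\item[(Q1)] \emph{Compositions} \cite[Theorem 4.4 and \S7]{BL}, \cite[\S2]{CS}. Morlet's equivalence identifies $\cD_n^d$ with $\pi_n(PL_d/O_d)$. Up to sign it identifies $P\lambda$ with the map induced by $PL_d/O_d\to G/O$, where $\coker J_n\subset\pi_n(G/O)$. For $m\leq n-2$, precomposition therefore gives a bilinear product $\cD_n^d\times\pi_m^s\to\cD_{n+m}^d$ with $P\lambda(\theta\cdot x)=\pm P\lambda(\theta)\,x$.

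\item[(Q2)] \emph{The $\alpha$-invariant} \cite[Theorem 1.1]{CSS18}. For $n=9,10,17,18$ there is $\tau_n\in\cD_n^6$ of order $2$ such that $\lambda\tau_n$ has non-zero $\alpha$-invariant in $KO_n=\Z_2$.

\item[(Q3)] \emph{A $17$-sphere} \cite[Lemma 2.2]{CSS23}. The class $[\eta\eta^*]$ lies in $P\lambda(\cD_{17}^{11})$.

\item[(Q4)] \emph{Concordances.} We have $\pi_1C(D^d)=\Z_2$ for $d\geq11$ and $\pi_2C(D^d)=0$ for $d\geq13$. Indeed, stabilisation of $C(D^d)$ is $m$-connected for $d\geq\max(2m+7,3m+4)$ \cite{Igusa}, and the stable groups are $\pi_3\mathrm{Wh}^{\mathrm{Diff}}(*)=\Z_2$ and $\pi_4\mathrm{Wh}^{\mathrm{Diff}}(*)=0$ \cite{WJR,Rognes02,Rognes03}.

\item[(Q5)] \emph{Weiss's theorem} \cite{Weiss}, \cite[\S6.6]{WW}. For $k\geq1$, a generator of $bP_{4k+4}$ does not lie in $\Gamma_3^{4k+3}$.
\end{itemize}

The $\alpha$-invariant of a homotopy sphere is the image of its framed bordism class under the ring homomorphism $\pi_*^s\to KO_*$. This homomorphism kills $\epsilon$, $\eta^*$ and $\nu$, because $KO_8$, $KO_{16}$ and $KO_3$ have no torsion. Hence
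\begin{equation}\label{eq:alpha}
P\lambda\tau_9\notin\langle[\eta\epsilon]\rangle,\qquad P\lambda\tau_{17}\notin\langle[\eta\eta^*],[\nu\kappa]\rangle,
\end{equation}
where the angle brackets denote generated subgroups.

\section{Proof of Theorem \ref{thmA} and Theorem \ref{thmB}}\label{sec:AB}

Since $\Gamma_2^{14}=\Theta_{14}$, we may fix $\theta_{14}\in\cD_{14}^{12}$ with $P\lambda\theta_{14}=[\kappa]$.

\subsection{Proof of Theorem \ref{thmA}}

\subsubsection{Part (a)}
The spheres $\lambda\theta_{10}$ and $\lambda\tau_{10}$ lie in $\Gamma_4^{10}$ and have orders $3$ and $2$. They generate $\Theta_{10}\cong\Z_6$.

The sphere $\lambda(\theta_{10}\cdot\alpha_1)$ lies in $\Gamma_7^{13}$ and maps to $\pm[\alpha_1\beta_1]$. It generates $\Theta_{13}\cong\Z_3$.

The spheres $\lambda\theta_{18}$ and $\lambda\tau_{18}$ lie in $\Gamma_5^{18}$ and have orders $8$ and $2$. The $\alpha$-invariant shows that $\lambda\tau_{18}\neq4\lambda\theta_{18}$. So they generate $\Theta_{18}$, which has order $16$.

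\subsubsection{Part (b)}
The spheres $\lambda(\theta_8\cdot\eta)$ and $\lambda\tau_9$ lie in $\Gamma_3^9$ and have order $2$. They are distinct by \eqref{eq:alpha}, so they generate $(\Z_2)^2$.

The sphere $\lambda\theta_{15}\in\Gamma_9^{15}$ has order $2$ and maps to the generator of $\coker J_{15}\cong\Z_2$. It generates a complement of $bP_{16}$.

The group $P(\Gamma_5^{17})$ contains $P\lambda(\theta_{14}\cdot\nu)=[\nu\kappa]$ and $P\lambda\tau_{17}$. By (Q3) it also contains $[\eta\eta^*]$. By \eqref{eq:alpha} it is all of $\coker J_{17}\cong(\Z_2)^3$. As $\Theta_{17}\cong(\Z_2)^4$, the group $\Gamma_5^{17}$ contains $(\Z_2)^3$.

\subsubsection{Part (c)}
Let $n=4k+3$ with $k\geq3$. By \eqref{eq:exact} and (Q4), the cokernel of $\cD_n^{4k}\to\cD_n^{4k+1}$ has order at most $2$. So $\Gamma_3^n$ has index at most $2$ in $\Gamma_2^n=\Theta_n$, and the index is exactly $2$ by (Q5).

If $k\geq4$, then $\pi_2C(D^{4k-1})=0$. Thus $\cD_n^{4k-1}\to\cD_n^{4k}$ is onto, and $\Gamma_4^n=\Gamma_3^n$.

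For $k=3$, Proposition \ref{prop:15} below gives $\Sigma\in\Gamma_4^{15}$ of order divisible by $4064$. The order of $\Sigma+\lambda\theta_{15}\in\Gamma_4^{15}$ is the same, because $\lambda\theta_{15}$ has order $2$ and $4$ divides $4064$. One of these two spheres lies in $bP_{16}\cong\Z_{8128}$. Together with $\lambda\theta_{15}$ it generates a subgroup of index at most $2$ in $\Theta_{15}$. Since $\Gamma_4^{15}\subset\Gamma_3^{15}\neq\Theta_{15}$, we get $\Gamma_4^{15}=\Gamma_3^{15}$. \qed

\subsection{Proof of Theorem \ref{thmB}}
By (Q5), the map $\cD_{15}^{12}\to\cD_{15}^{13}$ is not onto. So $\cD_{15}^{13}\to\pi_1C(D^{12})=\Z_2$ is onto, and \eqref{eq:exact} shows that $\cD_{14}^{12}\to\Theta_{14}$ is injective. Hence $\theta_{14}$ has order $2$.

Next apply Lemma \ref{lem:ABK} with $p=q=r=s\in\{4,8\}$, taking for $a=b$ a reduction of $TS^{p+1}$ to $SO(p)$. This gives a lift $k_{2p+1}\in\cD_{2p+1}^{2p-1}$ of the Kervaire sphere, which generates $bP_{2p+2}$. The lift has order $2$, since $2$ annihilates $\pi_4SO(4)$ and $\pi_8SO(8)$ \cite{Kervaire}.

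Now map the following elements to $\cD_{d+2}^d=\pi_1\D(D^d)$.
\[
\begin{array}{cl@{\qquad\qquad}cl}
\toprule
d&\text{elements}&d&\text{elements}\\
\midrule
6&\theta_8&12&\theta_{14}\\
7&\theta_8\cdot\eta,\ \tau_9,\ k_9&13&\theta_{15}\\
8&\theta_{10},\ \tau_{10}&14&\theta_{16}\\
11&\theta_{10}\cdot\alpha_1&15&\theta_{16}\cdot\eta,\ \theta_{14}\cdot\nu,\ \tau_{17},\ k_{17}\\
\bottomrule
\end{array}
\]
Each has prime order. By \eqref{eq:alpha} and Appendix \ref{app}, the group $\Theta_{d+2}$ is the direct sum of the non-trivial cyclic groups generated by their images; for $d=13$ this holds for $\Theta_{15}/bP_{16}$. These elements therefore define a section. The case $d=10$ is trivial, as $\Theta_{12}=0$. \qed

\section{A homotopy $15$-sphere in $\Gamma_4^{15}$}\label{sec:15}

\subsection{The construction}

\begin{prop}\label{prop:15}
The group $\Gamma_4^{15}$ contains an element of order divisible by $4064$.
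\end{prop}

\begin{proof}
Take $p=q=7$, and regard $S^7=\R^7\cup\infty$ as the unit octonions with identity element $e=\infty$. The complement of the fixed set of $SO(5)$ is $U=(\R^5\setminus0)\times\R^2$. Write its points as $y=(z,v)\in S^4\times\R^3$, where $v$ consists of the logarithm of the radius in $\R^5$ and the two coordinates of $\R^2$. Let $T=\{|v|\leq1\}$, and choose a closed ball $V$ in the interior of $T$.

Since $S^7\setminus V\cong\R^7$, there is a smooth map $g\colon S^7\to S^7$ that is the identity on $T$, equals $e$ outside a compact subset of $U$, and sends $S^7\setminus T$ into $S^7\setminus V$. It has degree one. Let $b(y)\in SO(8)$ be left multiplication by $g(y)$, so that $b$ represents the Hopf bundle. Since $\pi_7S^6\cong\pi_7S^5\cong\Z_2$, the class $4t\in\pi_7SO(7)$ lifts to $\pi_7SO(5)$. Represent a lift by a map $a$ supported in $V$, and put $\Sigma=M(AB)$.

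\smallskip\noindent\emph{Step 1: $\Sigma\in\Gamma_4^{15}$.}
Let $\mathcal G$ be the group of compactly supported diffeomorphisms of $S^7\times U$ that preserve $v$. It contains $B$ and is normalised by $A$. So $\varphi=ABA^{-1}$ lies in $\mathcal G$, and $M(\varphi)\cong\Sigma$ by (M1). We will modify $\varphi$ until it is the identity near $e\times U$.

We have
\[
\varphi(e,z,v)=\bigl(g(z,v),f_0(z,v),v\bigr),\qquad f_0(z,v)=a(g(z,v))\,z,
\]
and $f_0(z,v)=z$ for $|v|\geq1$. Thus $f_0$ represents an element of
\[
\pi_3(\mathrm{Map}(S^4,S^4),\mathrm{id})\cong\pi_7S^4/\langle[\iota_4,\iota_4]\rangle\cong\pi_3^s.
\]
The map from $\pi_3SO(5)$ to this group is the $J$-homomorphism, which is onto. Hence there is a smooth homotopy $f_s$, stationary for $|v|\geq1$, from $f_0$ to a map $f_1(z,v)=L(v)z$ with $L(v)\in SO(5)$.

For all $s$ and $v$, the map $z\mapsto(g(z,v),f_s(z,v))$ is an embedding $S^4\to S^7\times S^4$. Indeed, its first component is an embedding if $|v|\leq1$, and its second is if $|v|\geq1$. By isotopy extension with parameter $v$, the map $\varphi$ is isotopic in $\mathcal G$ to a map $\varphi_1$ that agrees with $RB$ on $e\times U$, where $R(x,z,v)=(x,L(v)z,v)$.

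Then $B^{-1}R^{-1}\varphi_1$ fixes $e\times U$ pointwise. By uniqueness of tubular neighbourhoods, again with parameter $v$, it is isotopic in $\mathcal G$ to a map $\varphi_2$ that agrees near $e\times U$ with $B'(x,y)=(b'(y)x,y)$, for some compactly supported $b'\colon U\to SO(7)$. So $\psi=(B')^{-1}\varphi_2$ has compact support in $\R^7\times U$ and preserves $v$.

The maps $B$, $R$ and $B'$ all extend over $D^8\times S^7$. By (M1) and (M2), $\Sigma\cong M(\psi)\cong\Sigma_\psi$. Lemma \ref{lem:radius}, with $m=14$, $s=5$ and $i=3$, gives $\Sigma\in\lambda(\cD_{15}^{11})=\Gamma_4^{15}$.

\smallskip\noindent\emph{Step 2: the order of $\Sigma$.}
The sphere $\Sigma$ bounds a plumbing $W^{16}$ of two disc bundles over $S^8$. The Hopf bundle has Euler number $\delta=\pm1$ and $p_2=\pm6$. The bundle of $a$ is stably $8\gamma$, so it has $p_2=\pm48$, and its Euler number is $0$. The intersection matrix of $W$ is $\left(\begin{smallmatrix}0&1\\1&\delta\end{smallmatrix}\right)$. Therefore $\mathrm{sign}(W)=0$ and
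\[
p_2^2[W]=-\delta\cdot48^2\pm2\cdot48\cdot6=288\,(-8\delta\pm2).
\]
The Eells--Kuiper invariant \cite{EK} is additive under connected sum. For the boundary of a $7$-connected $W^{16}$ it equals
\[
\frac{p_2^2[W]-36\,\mathrm{sign}(W)}{288\cdot8128}\in\Q/\Z.
\]
Its value on $\Sigma$ is thus $\pm6/8128$ or $\pm10/8128$. Each of these has order $4064$.
\end{proof}

\subsection{Further remarks}

\begin{rem}
The same method gives the sharper result $\Gamma_6^{18}=\Theta_{18}$. The groups $\mathrm{Spin}(5)\subset\mathrm{Spin}(7)$ act transitively on $S^7$, with stabilisers $S^3$ and $G_2$. Since $\pi_9S^3=\Z_3$ and $\pi_{10}G_2=0$ \cite{Mimura}, the map $\pi_{10}SO(5)\to\pi_{10}SO(7)$ is onto at the prime $2$. So one may take $r=5$ in the construction of $\theta_{18}$.
\end{rem}

\begin{rem}
The sphere $\lambda\theta_{15}$ is a difference of boundaries of plumbings over $S^4$ and $S^{12}$, in which the bundle over $S^{12}$ is stably trivial. Their signatures and decomposable Pontryagin numbers vanish. The complement in Theorem \ref{thmA}(b) is therefore the kernel of the Eells--Kuiper invariant. Liu, Liu and Yau \cite[Corollary 1.2]{LLY} show the same vanishing for Wang's sphere.
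\end{rem}

\appendix
\section{Data on homotopy spheres}\label{app}

The following values are classical \cite{KM,Toda,Brumfiel}.
\[
\begin{array}{cccl}
\toprule
n&\Theta_n&bP_{n+1}&\text{generators of }P(\Theta_n)\\
\midrule
8&\Z_2&0&[\epsilon]\\
9&(\Z_2)^3&\Z_2&[\eta\epsilon],\ [\mu]\\
10&\Z_6&0&[\eta\mu],\ [\beta_1]\\
12&0&0&\\
13&\Z_3&0&[\alpha_1\beta_1]\\
14&\Z_2&0&[\kappa]\\
15&\Z_2\oplus\Z_{8128}&\Z_{8128}&[\eta\kappa]\\
16&\Z_2&0&[\eta^*]\\
17&(\Z_2)^4&\Z_2&[\eta\eta^*],\ [\nu\kappa],\ [\bar\mu]\\
18&\Z_8\oplus\Z_2&0&[\nu^*],\ [\eta\bar\mu]\\
\bottomrule
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem{ABK} P.~L. Antonelli, D. Burghelea and P.~J. Kahn, \emph{The non-finite homotopy type of some diffeomorphism groups}, Topology \textbf{11} (1972), 1--49.

\bibitem{Brumfiel} G. Brumfiel, \emph{On the homotopy groups of $BPL$ and $PL/O$}, I, Ann. of Math. \textbf{88} (1968), 291--311; II, Topology \textbf{8} (1969), 305--311.

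\bibitem{BL} D. Burghelea and R. Lashof, \emph{The homotopy type of the space of diffeomorphisms. I, II}, Trans. Amer. Math. Soc. \textbf{196} (1974), 1--50.

\bibitem{Cerf} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

\bibitem{CS} D. Crowley and T. Schick, \emph{The Gromoll filtration, $KO$-characteristic classes and metrics of positive scalar curvature}, Geom. Topol. \textbf{17} (2013), 1773--1789.

\bibitem{CSS18} D. Crowley, T. Schick and W. Steimle, \emph{Harmonic spinors and metrics of positive curvature via the Gromoll filtration and Toda brackets}, J. Topol. \textbf{11} (2018), 1077--1099.

\bibitem{CSS23} D. Crowley, T. Schick and W. Steimle, \emph{The derivative map for diffeomorphism of disks: an example}, Geom. Topol. \textbf{27} (2023), 3699--3713.

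\bibitem{EK} J. Eells and N.~H. Kuiper, \emph{An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. \textbf{60} (1962), 93--110.

\bibitem{Frank} D.~L. Frank, \emph{An invariant for almost-closed manifolds}, Bull. Amer. Math. Soc. \textbf{74} (1968), 562--567.

\bibitem{Gromoll} D. Gromoll, \emph{Differenzierbare Strukturen und Metriken positiver Kr\"ummung auf Sph\"aren}, Math. Ann. \textbf{164} (1966), 353--371.

\bibitem{Igusa} K. Igusa, \emph{The stability theorem for smooth pseudoisotopies}, $K$-Theory \textbf{2} (1988), 1--355.

\bibitem{Kervaire} M.~A. Kervaire, \emph{Some nonstable homotopy groups of Lie groups}, Illinois J. Math. \textbf{4} (1960), 161--169.

\bibitem{KM} M.~A. Kervaire and J.~W. Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem{Kosinski} A. Kosinski, \emph{Toda brackets in differential topology}, Comment. Math. Helv. \textbf{46} (1971), 113--123.

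\bibitem{LLY} K. Liu, Z. Liu and S.-T. Yau, \emph{Strongly positively curved homotopy spheres from quaternionic gluing}, arXiv:2612.01142.

\bibitem{Milnor} J.~W. Milnor, \emph{Differentiable structures on spheres}, Amer. J. Math. \textbf{81} (1959), 962--972.

\bibitem{Mimura} M. Mimura, \emph{The homotopy groups of Lie groups of low rank}, J. Math. Kyoto Univ. \textbf{6} (1967), 131--176.

\bibitem{Rognes02} J. Rognes, \emph{Two-primary algebraic $K$-theory of pointed spaces}, Topology \textbf{41} (2002), 873--926.

\bibitem{Rognes03} J. Rognes, \emph{The smooth Whitehead spectrum of a point at odd regular primes}, Geom. Topol. \textbf{7} (2003), 155--184.

\bibitem{SZ} A. Senger and A.~Y. Zhang, \emph{Inertia groups of $(n-1)$-connected $2n$-manifolds}, arXiv:2211.00782.

\bibitem{Smith} L. Smith, \emph{Framings of sphere bundles over spheres, the plumbing pairing, and the framed bordism classes of rank two simple Lie groups}, Topology \textbf{13} (1974), 401--415.

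\bibitem{Toda} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Stud. 49, Princeton Univ. Press, 1962.

\bibitem{WJR} F. Waldhausen, B. Jahren and J. Rognes, \emph{Spaces of PL manifolds and categories of simple maps}, Ann. of Math. Stud. 186, Princeton Univ. Press, 2013.

\bibitem{WangNote} W. Wang, \emph{A short note on $\pi_1\D(D^{4k})$ for $k\geq3$}, Proc. Amer. Math. Soc. \textbf{152} (2024), 4067--4073.

\bibitem{Wang} W. Wang, \emph{On some Gromoll filtration groups and fundamental groups of $\D(D^n)$}, arXiv:2504.04875.

\bibitem{Weiss} M. Weiss, \emph{Sph\`eres exotiques et l'espace de Whitehead}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 885--888.

\bibitem{WW} M. Weiss and B. Williams, \emph{Automorphisms of manifolds}, in: Surveys on surgery theory, Vol.~2, Princeton Univ. Press, 2001, 165--220.

\end{thebibliography}

\end{document}
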